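# Globally wild data for the complete Euler system with arbitrary density and temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the complete Euler system for an ideal gas in dimension $N\ge2$, with any adiabatic exponent, on a torus or in a cube with impermeable walls. We prove that every bounded measurable initial state, with density and temperature bounded away from zero, has infinitely many global entropy solutions after an arbitrarily small $L^\infty$ perturbation of its velocity alone. The solutions conserve energy and entropy locally and contain no vacuum. We also prove that the data with infinitely many globally bounded such solutions are dense in $L^q$ for every $q<\infty$.

## 1. Introduction

Let $N\ge2$, $\gamma>1$ and $c_v=1/(\gamma-1)$. The complete Euler system is
$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u+pI)=0,\qquad \partial_tE+\operatorname{div}((E+p)u)=0, \tag{1.1}
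$$
where $p=\rho\vartheta$ and $E=\frac12\rho|u|^2+c_vp$. The entropy is $s=\log(\vartheta^{c_v}/\rho)$. A *bounded datum* is a triple $(\rho_0,\vartheta_0,u_0)$ with $\log\rho_0,\log\vartheta_0,u_0\in L^\infty(\Omega)$.

A *solution* is a triple with $\log\rho,\log\vartheta\in L^\infty((0,\infty)\times\Omega)$ and $u\in L^3((0,T)\times\Omega)$ for all $T$, which satisfies weakly both (1.1) and
$$
\partial_t(\rho Z(s))+\operatorname{div}(\rho Z(s)u)=0\qquad\text{for every continuous }Z. \tag{1.2}
$$
Test functions lie in $C_c^\infty([0,\infty)\times\overline\Omega)$, and those for the momentum are tangent to $\partial\Omega$. All initial terms, including that for the energy, are computed from the datum. These are entropy solutions in the sense of [1, Definition 2.1], with equality in the entropy inequalities.

A datum is *wild* if it has an infinite family of solutions on $(0,\infty)$, any two of which differ on $(0,\tau)\times\Omega$ for every $\tau>0$.

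### Previous results

* Feireisl, Klingenberg, Kreml and Markfelder [1, Theorem 2.6] proved that for **piecewise constant** $\rho_0,\vartheta_0$ on a bounded domain, **some** $u_0$ gives infinitely many entropy solutions. Their velocity obeys $\frac12\rho_0|u_0|^2=\Lambda-\frac N2p_0$ with $\Lambda$ constant, so it is generally large. The refinement by Abbatiello and Feireisl [2] also uses piecewise constant data. Riemann data are treated in [3].
* Chiodaroli and Feireisl [4] proved $L^q$-density, $q<\infty$, of data with infinitely many entropy solutions of (1.1) on $\mathbb T^2$. These solutions are **local in time**, with a lifespan depending on the approximating datum.
* Boutros and Markfelder [5] proved global-in-time $L^q$-density with the local energy inequality for the **isentropic** system on $\mathbb T^2$ and $\mathbb T^3$, assuming $\gamma\le1+2/N$. They perturb both density and momentum. This improved the result of Chen, Vasseur and Yu [6], which has only a total energy inequality.

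### New results

In Theorems 1 and 2, $\Omega$ is the torus $\mathbb T=\mathbb R^N/\mathbb Z^N$ or the cube $(0,\frac12)^N$.

**Theorem 1.** *Let $(\rho_0,\vartheta_0,u^*)$ be any bounded datum. There is a continuous periodic field $W=w(x_1)e_1$ such that*
$$(\rho_0,\ \vartheta_0,\ u^*+\varepsilon W/\rho_0)$$
*is wild for every $\varepsilon\in(0,1]$. The solutions attain the datum strongly in $L^2$ and are bounded on $(\tau,\infty)\times\Omega$ for every $\tau>0$.*

Thus the density and temperature are prescribed exactly and need no regularity, and the wild velocities are dense in $L^\infty$.

**Theorem 2.** *For $1\le q<\infty$, every bounded datum is an $L^q$ limit of wild data whose infinite families of solutions are bounded on all of $(0,\infty)\times\Omega$. If the datum has constant entropy, the approximating data and their solutions can be taken with that same entropy.*

Theorem 2 makes [4] global in time. It also extends [5] to the complete system and to every $\gamma>1$, with equality in the local energy balance.

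The method also gives the following on general domains.

**Theorem 3.** *Let $\Omega$ be a bounded Lipschitz domain and $\log\rho_0,\log\vartheta_0\in L^\infty(\Omega)$. Suppose that, on an open subset of full measure, $\rho_0$ is continuous and $s_0$ is locally constant. Then some $u_0\in L^\infty$ makes the datum wild, with bounded solutions.*

We treat only the ideal gas without external forces, whereas [1] allows general equations of state. In Theorem 1 we do not claim that $u$ stays bounded as $t\downarrow0$.

### Method and credit

We relax (1.1) to a mixture of phases, one for each value of the entropy, all at the same pressure. Section 2 turns mixtures into solutions. Section 3 continues any mixture with spare energy for all time. Section 4 starts a mixture from measurable data and extracts spare energy from $W$.

The convex integration follows De Lellis and Székelyhidi [7], with finite sets of states as in [8]. Multiphase relaxations appear in [9, 10], and the use of a free energy flux comes from [11, 12, 5]. Smoothing generalized solutions to obtain subsolutions is used in [6, 5], and with a time-dependent scale in [13]. Keeping the energy defect small by restarting is in the spirit of [14]. Roughness of the data as a source of spare energy appears, for incompressible fluids, in [15].

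We use two classical PDE results. The first consists of the Harnack inequality and interior estimates for linear uniformly parabolic equations with smooth coefficients [16]. The second, needed only for Theorem 2, is local existence and uniqueness of smooth solutions of (1.1) on $\mathbb T$ for smooth data with $\rho_0,\vartheta_0>0$ [17].

Throughout, $\mathbb Sv=\nabla v+\nabla v^T-(\operatorname{div}v)I$, so that $\operatorname{div}\mathbb Sv=\Delta v$.

## 2. Mixtures and convex integration

Put $\sigma=p^{1/\gamma}$ and $k=\sigma/\rho=e^{s/(c_v+1)}$. Then (1.2) says that $\rho Z(k)$ is conserved for every continuous $Z$.

Let $\mu\ne0$ be a finite Borel measure on a compact interval $\mathcal K\subset(0,\infty)$, possibly a single point. Write $Y=L^\infty(\mu)$ and $\langle g\rangle=\int g(k)\,d\mu(k)$. Let $Y_+$ be the open cone of functions with positive essential infimum.

A *mixture* consists of continuous functions $r,b,M$ of $y=(t,x)$, with values in $Y_+$, $Y^N$ and the symmetric matrices, respectively. We set
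$$
\rho=\langle r\rangle,\quad m=\langle rb\rangle,\quad \sigma=\langle kr\rangle,\quad p=\sigma^\gamma,\quad R=M-\langle rb\otimes b\rangle-pI,
$$
$$
E=\tfrac12\operatorname{tr}M+(c_v-\tfrac N2)p=\tfrac12\langle r|b|^2\rangle+c_vp+\tfrac12\operatorname{tr}R .
$$
Given also a continuous vector field $F$, the energy flux, put
$$
H=(c_v+1)\sigma^{\gamma-1},\qquad \Gamma=F-H\langle krb\rangle-\tfrac12\langle r|b|^2b\rangle-\big(R+\tfrac12(\operatorname{tr}R)I\big)\frac m\rho .
$$
The density–flux pairs of the mixture are
$$
(\langle Zr\rangle,\langle Zrb\rangle)\ \ \text{for }Z\in C(\mathcal K),\qquad (m,M),\qquad (E,F). \tag{2.1}
$$

Let $Q$ be a compact space-time box. A bounded measurable map $(\tilde k,\tilde u):Q\to\mathcal K\times\mathbb R^N$ defines a gas state with density $\tilde\rho=\sigma/\tilde k$ and pressure $p$. We call it a *filling* if its density–flux pairs in (1.1)–(1.2) differ from (2.1) by fields which, extended by zero, are divergence free in $\mathbb R^{1+N}$.

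**Proposition 4.** *Suppose $R>0$ and $A^{-1}\le\rho\le A$ on $Q$. There are two distinct fillings satisfying, with $C=C(N,A)$,*
$$
\|\tilde u\|_\infty\le C\max_Q\big(1+\|b\|_Y+|R|^{1/2}+|\Gamma||R^{-1}|\big), \tag{2.2}
$$
$$
\int_Q\tilde\rho|\tilde u|^3\le C\int_Q\big(1+\langle r|b|^3\rangle+|R|^{3/2}+|\Gamma|\big). \tag{2.3}
$$

**Proof.** *Step 1: finitely many velocities.* Let $V_0=\{0,1,2,3\}^N$. A polynomial of degree at most three that vanishes on $V_0$ is zero. Hence every linear functional on such polynomials is given by weights on $V_0$. For finite $V\supset V_0$ and $f\in Y^V$, define
$$
\mathfrak m(f)=\Big(\sum_v f_v,\ \sum_v f_vv,\ \sum_v\langle f_v\rangle v\otimes v,\ \tfrac12\sum_v\langle f_v\rangle|v|^2v\Big).
$$
The polynomials $1$, $v_i$, $v_iv_j$ $(i\le j)$ and $|v|^2v_i$ are independent. So $\mathfrak m$ has a bounded linear right inverse $\mathfrak n$ with values in $Y^{V_0}$. We seek a continuous $f$ with values in $Y_+^V$ such that
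$$
\mathfrak m(f(y))=\mathfrak t(y):=(r,\ rb,\ M-pI,\ F-H\langle krb\rangle).
$$
Note that $b,R,\Gamma$ are continuous functions of $\mathfrak t$.

Fix $y_0\in Q$ and evaluate everything there. Let $a=\frac12\lambda_{\min}(R/\rho)$, and write $2\Gamma/\rho=ge$ with $g\ge0$ and $|e|=1$. Let $\zeta$ be the centred two-valued random variable with variance $a$ and third moment $g$. Then $|\zeta|\le\sqrt a+g/a$, so $\mathbb E|\zeta|^3\le a^{3/2}+g$. With $\xi'$ uniform on $\{\pm1\}^N$ and independent of $\zeta$, put
$$
\xi=\zeta e+(R/\rho-a\,e\otimes e)^{1/2}\xi' .
$$
This vector is centred, has covariance $R/\rho$, and satisfies $\mathbb E|\xi|^2\xi=2\Gamma/\rho$. Therefore the velocity distributions $r(k)\operatorname{Law}(b(k)+\xi)$ have moments $\mathfrak t(y_0)$.

Apply this construction instead to $\mathfrak t(y_0)-\mathfrak m(\alpha1_{V_0})$, with $\alpha>0$ small, and add back the weight $\alpha$ on $V_0$. Round the velocities to a fine grid containing $V_0$, which leaves a finite set $V$. Add a tiny positive constant to each weight. We obtain $f^0\in Y_+^V$, with $f_v^0\ge\alpha$ on $V_0$ and with $\mathfrak m(f^0)$ as close to $\mathfrak t(y_0)$ as we wish. Then
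$$
f(y)=f^0+\mathfrak n\big(\mathfrak t(y)-\mathfrak m(f^0)\big)
$$
lies in $Y_+^V$ near $y_0$ and has the required moments. Moreover, $\max_V|v|$ is bounded by the right side of (2.2). Near $y_0$, the sum $\sum\langle f_v\rangle|v|^3$ is at most $C$ times the integrand on the right of (2.3).

Fillings of finitely many sub-boxes combine into a filling. By compactness, we may therefore assume that this representation holds on all of $Q$.

*Step 2: perturbation.* To a continuous $f:Q\to Y_+^V$ associate the pairs
$$
\sum_v\langle Zf_v\rangle(1,v),\qquad \sum_v\langle f_v\rangle v\otimes(1,v)+(0,pI),\qquad \sum_v\tfrac12|v|^2\langle f_v\rangle(1,v)+\Big(c_vp,\ H\sum_v\langle kf_v\rangle v\Big).
$$
Let $\mathcal X$ be the set of those $f$ with $\sum\langle kf_v\rangle=\sigma$ whose pairs differ from (2.1) by fields with divergence-free zero extensions. It contains the function from Step 1.

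Put $\rho_v=\langle f_v\rangle$, $\sigma_v=\langle kf_v\rangle$ and $z(f)=(\rho_v,\sigma_v)_{v\in V}$. The linear map $z$ is uniformly bounded on $\mathcal X$. Let $\mathcal V(f)>0$ be the variance of $(v,1/k)$ under the probability measure $\sigma^{-1}kf_v\,d\mu$ on $V\times\mathcal K$.

We claim that for each $f\in\mathcal X$ there are $h^\lambda$ such that $f\pm h^\lambda\in\mathcal X$ for large $\lambda$ and
$$
z(h^\lambda)\rightharpoonup0\ \text{ in }L^2(Q),\qquad \liminf_{\lambda\to\infty}\|z(h^\lambda)\|_2\ge c\|\mathcal V(f)\|_2, \tag{2.4}
$$
with $c>0$ independent of $f$.

Divide $Q$ into small boxes $Q'$ and fix $y_0$ in one of them. At $y_0$, consider the following elements $d\in Y^V$, whose unlisted components vanish:
$$
d_v=\frac{\sigma_{v'}}{4\sigma}f_v,\quad d_{v'}=-\frac{\sigma_v}{4\sigma}f_{v'}\quad(v\ne v'),\qquad\text{or}\qquad d_v=\frac{\min\mathcal K}4\Big(\frac1k-\frac{\rho_v}{\sigma_v}\Big)f_v .
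$$
Each satisfies $|d|\le f(y_0)/4$ componentwise and $\sum\langle kd_v\rangle=0$. In the first case, $\langle kd_v\rangle=\sigma_v\sigma_{v'}/(4\sigma)$. In the second, $\langle d_v\rangle$ is a fixed multiple of $\langle(1/k-\rho_v/\sigma_v)^2kf_v\rangle$. By the law of total variance, one of these choices has $|z(d)|\ge c\mathcal V(f(y_0))$.

Since $N\ge2$, there is a unit vector $n$ such that $n\cdot v$ has the same value for the one or two velocities in the support of $d$. Take $\chi\in C_c^\infty(\operatorname{int}Q')$ with $0\le\chi\le1$ and $\int\chi^2\ge|Q'|/2$. Put
$$
\beta=\lambda^{-3}\chi\cos(\lambda n\cdot(x-tv)),\qquad T_v=\partial_t+v\cdot\nabla,\qquad\partial_n=n\cdot\nabla .
$$
For $v$ in the support of $d$, define a functional on cubic polynomials by
$$
g^v[P]=\sum_{l=0}^3\frac{(-1)^l}{l!}\,\big(\partial_n^{3-l}T_v^l\beta\big)\,\frac{d^l}{d\theta^l}P(v+\theta n)\Big|_{\theta=0}.
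$$
Writing $v'$ for the variable of $P$, we have
$$
\partial_tg^v[P]+\operatorname{div}g^v[v'P]=0\qquad\text{if }\deg P\le2. \tag{2.5}
$$
Indeed, if $P(v+\theta n)=\theta^l$, the left side equals $(-1)^lT_v\partial_n^{3-l}T_v^l\beta+(-1)^{l+1}\partial_n^{3-l}T_v^{l+1}\beta=0$.

Represent the term $l=0$ of $g^v$ by a weight at $v$, and the other terms by weights on $V_0$. Set $h'=\sum_vd_vg^v\in Y^V$. Since $T_v$ annihilates the phase,
$$
h'=\chi\sin(\lambda n\cdot(x-tv))\,d+O(1/\lambda).
$$
Also $\sum\langle kh'_v\rangle=\partial_n^3\beta\sum\langle kd_v\rangle=0$. Hence $j=\sum\langle kh'_v\rangle v$ satisfies $\operatorname{div}j=0$, by (2.5). Define
$$
h=h'-\mathfrak n\big(0,0,0,(H-H(y_0))j\big).
$$
By (2.5), adding $\pm h$ preserves all the linear constraints defining $\mathcal X$. The correction is there to replace $Hj$ in the energy flux by the divergence-free field $H(y_0)j$.

For small boxes we have $f\ge\frac34f(y_0)$ and $\mathcal V(f)\le2\mathcal V(f(y_0))$ on $Q'$. The correction is then also small compared with the positive lower bounds of $f$ and $\mathcal V(f)$ on $Q$. Thus $f\pm h$ takes values in $Y_+^V$ for large $\lambda$. Summing over the boxes proves (2.4).

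*Step 3: iteration.* Starting from Step 1, use (2.4) to choose $f^{i+1}=f^i+h^i\in\mathcal X$ so that $z_i=z(h^i)$ satisfies
$$
\|z_i\|_2\ge\tfrac c2\|\mathcal V(f^i)\|_2,\qquad \Big|\int_Q z_i\Big|+\sum_{l<i}|(z_i,z_l)_{L^2}|\le\epsilon2^{-i}.
$$
The partial sums of $\sum z_i$ are bounded, so $\sum\|z_i\|_2^2<\infty$. Consequently $z(f^i)$ converges in $L^2$ and $\mathcal V(f^i)\to0$.

The means $\sigma^{-1}(\sum\sigma_vv,\sum\rho_v)$ therefore converge to some $(\tilde u,1/\tilde k)$. Along a subsequence, the probability measures converge almost everywhere to Dirac masses. Hence
$$
\sum_v\langle\Psi(k,v)f_v^i\rangle\to\tilde\rho\,\Psi(\tilde k,\tilde u)
$$
boundedly almost everywhere, for every continuous $\Psi$. The limit is a filling. It satisfies (2.2) because $\tilde u\in V$, and (2.3) if $\epsilon$ is small.

To obtain two fillings, begin with the two increments $\pm h^0$. Choose all later increments so that $\sum_{i\ge1}|(z_i,z_0)|<\|z_0\|_2^2$. The two limits of $z$ then differ, and so do the fillings. ∎

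## 3. Continuation for all time

A *flow* is a mixture on a time interval times $\mathbb T$ which solves
$$
\partial_tr+\operatorname{div}(rb)=0,\qquad\partial_tm+\operatorname{div}M=0. \tag{3.1}
$$
We require it to be smooth except at finitely many junction times. At a junction it is smooth from each side, and $r,m,M$ are continuous. Define its *cost* and its *macroscopic energy* by
$$
\mathcal C(t)=\int E\,dx-\frac N2\min_x\lambda_{\min}(R),\qquad \mathcal H(t)=\int\Big(\frac{|m|^2}{2\rho}+c_vp\Big)dx .
$$
Then $\mathcal H\le\mathcal C$. Adding $\lambda(t)I$ to $M$ changes neither (3.1) nor $\mathcal C$.

**Proposition 5.** *Let a flow be given up to and including time $T$, with $\mathcal C(T)<\mathcal E$. It extends to $[T,\infty)$ with $\sup_{t\ge T}\mathcal C<\mathcal E$, and with $\|r^{\pm1}\|_Y$, $\|b\|_Y$, $M$ and $\partial_tE$ bounded there.*

**Proof.** Choose $d>0$ and $0<\epsilon\le c_vd/2$ with $\mathcal C(T)+2\epsilon+Nd/2<\mathcal E$. We proceed in rounds. Stars denote values at the start $t_*$ of a round.

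First replace $b$ by $u_*=m_*/\rho_*$, keeping $r$ and $M$. This increases $R_*$ and leaves $E$ unchanged, so it does not increase the cost.

*(a) Reaching a trigonometric velocity.* On $[t_*,t_1]$, where $t_1=t_*+\tau$, set
$$
u=u_*-(t-t_*)\big(u_*\cdot\nabla u_*+\rho_*^{-1}\operatorname{div}(p_*I+R_*)\big)+(t-t_*)^2g .
$$
Choose the smooth field $g$, with $\|g\|_{C^3}\le1$, so that $u(t_1)$ is a trigonometric polynomial. Solve $\partial_tr+\operatorname{div}(ru)=0$. The residual
$$
f=\rho(\partial_tu+u\cdot\nabla u)+\operatorname{div}(pI+R_*)
$$
vanishes at $t_*$ and is uniformly $O(\tau)$. Let $z''=-\int f/\int\rho$ with $z(t_*)=z'(t_*)=0$, and put $R=R_*-\mathbb S\Delta^{-1}(f+\rho z'')$.

Translate all fields by $z(t)$ and add $z'(t)$ to $u$. This gives a flow with $b=u$, whose final velocity is still a trigonometric polynomial. For small $\tau$, its cost and macroscopic energy exceed $\mathcal C_*$ and $\mathcal H_*$ by at most $\epsilon/2$.

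*(b) Switching on a convolution.* Let $\eta=(1-\frac1n)\mathsf F_n+\frac1n$, where $\mathsf F_n$ is the product Fejér kernel of degree $n$. It is a strictly positive, even probability density on $[-\frac12,\frac12]^N$, and it concentrates at $0$ as $n\to\infty$. Let $h(t)$ be smooth, equal to $0$ near $t_*$ and to $1$ near $t_1$. Replace the flow from (a) by
$$
r^\eta=\int r\,\eta(y)\,dy,\qquad r^\eta b^\eta=\int r\,(u+h'y)\,\eta(y)\,dy,
$$
$$
M^\eta=\int\Big[\rho(u+h'y)^{\otimes2}+pI+R+hh''\,y\otimes y\int_0^1\rho(t,x-\theta hy)\,d\theta\Big]\eta(y)\,dy .
$$
Fields without displayed arguments are evaluated at $(t,x-hy)$.

Translation by $hy$ produces the force $\rho h''y$. Since $\int y\eta=0$, the last term of $M^\eta$ cancels the average of this force. So this is a flow. As $n\to\infty$, it converges uniformly to the flow from (a).

*(c) Galerkin evolution.* Let $\mathcal P_n$ be the trigonometric vector fields of degree at most $n$ in each variable, with $n$ so large that $u(t_1)\in\mathcal P_n$. Let $R_1=R(t_1)$ come from (a). After adding a constant multiple of $I$ throughout this round, which we subtract again afterwards, we may assume $\min_x\lambda_{\min}(R_1)=0$.

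Let $\chi(t)$ decrease smoothly from $1$ to $0$ on $[t_1,t_1+\tau']$ and vanish afterwards. Starting from the final state of (a), solve for $u(t)\in\mathcal P_n$:
$$
\partial_tr+\operatorname{div}(ru)=0,\qquad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u+pI+\chi R_1)\ \perp\ \mathcal P_n. \tag{3.2}
$$
This is a locally Lipschitz ODE for $u$ and its $C^1$ flow map. Testing with $u$ shows that $\mathcal G=\int(\frac12\rho|u|^2+c_vp)$ satisfies $\mathcal G'=\chi\int R_1:\nabla u$.

While $\mathcal G$ is bounded, $\rho\le\sigma/\min\mathcal K$ lies in a weakly compact set of nonnegative $L^\gamma$ functions of fixed positive mass. A nonzero trigonometric polynomial vanishes only on a null set. By compactness,
$$
\int\rho|\varphi|^2\ge c_n\|\varphi\|_2^2\qquad(\varphi\in\mathcal P_n).
$$
Thus $u$ is bounded in $\mathcal P_n$, and by (3.2) so is $\partial_tu$. For small $\tau'$, it follows that the solution is global, that $\mathcal G$ changes by $O(\tau')$, and that these bounds are uniform in time.

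Convolution with $\eta$ annihilates $\mathcal P_n^\perp$. Hence
$$
r^\eta=\eta*r,\qquad r^\eta b^\eta=\eta*(ru),\qquad M^\eta=\eta*(\rho u\otimes u+pI+\chi R_1)
$$
is a flow continuing (b). It has the asserted uniform bounds. Indeed, $\eta$ is smooth and strictly positive, $\int r\,dx\in Y_+$ is conserved, $\int p$ is bounded, and $\partial_tp=-\operatorname{div}(pu)-(\gamma-1)p\operatorname{div}u$.

Put $\mathcal D=\int(\sigma^\gamma-(\eta*\sigma)^\gamma)$. Jensen's inequality gives $\mathcal D\ge0$ and $R^\eta\ge0$. For the convolved flow it also gives
$$
\mathcal C\le\mathcal G+\frac\chi2\int\operatorname{tr}R_1+\frac N2\mathcal D,\qquad \mathcal H\le\mathcal G-c_v\mathcal D. \tag{3.3}
$$

*(d) Restarting.* Choose $n$ large and then $\tau'$ small. Then $\mathcal C\le\mathcal C_*+\epsilon$ up to time $t_1+\tau'$, and $\mathcal D<d$ at that time. Afterwards $\mathcal G$ is constant and at most $\mathcal H_*+\epsilon$.

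If $\mathcal D$ ever reaches $d$, start a new round at the first such time. Until then, $\mathcal C\le\mathcal H_*+\epsilon+Nd/2$. By (3.3), the new round starts with
$$
\mathcal H\le\mathcal H_*+\epsilon-c_vd\le\mathcal H_*-c_vd/2 .
$$
So there are only finitely many rounds, and the last one continues forever. Throughout, $\mathcal C\le\mathcal C(T)+2\epsilon+Nd/2$. ∎

## 4. Starting from measurable data

Write $\|f\|_*=\|\nabla\Delta^{-1}(f-\int f)\|_{L^1(\mathbb T)}$.

**Proposition 6.** *Let $(\rho_0,\vartheta_0,u^*)$ be a bounded datum on $\mathbb T$, and let $\mu$ be the image of $\rho_0\,dx$ under $k_0$. There is a continuous odd periodic function $w$ with the following property. For $\varepsilon\in(0,1]$, put*
$$m_0=\rho_0u^*+\varepsilon w(x_1)e_1,\qquad E_0=\frac{|m_0|^2}{2\rho_0}+c_vp_0,\qquad\mathcal E=\int E_0 .$$
*Then there is a smooth flow on some interval $(0,T]$ such that:*

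1. *The functions $\rho^{\pm1},m,M,R$ are bounded. As $t\downarrow0$, $(m,\sigma,E)\to(m_0,\sigma_0,E_0)$ in $L^1$, and $\langle Zr\rangle\rightharpoonup\rho_0Z(k_0)$ for every continuous $Z$.*
2. *$\mathcal C(t)<\mathcal E$ for $0<t\le T$.*
3. *$\int_0^T\big(\|\partial_tE\|_*+\int\langle r|b|^3\rangle dx\big)dt<\infty$.*

We first work with $m_0=\rho_0u^*+W$, where $W$ is any field with $\|W\|_\infty\le1$. **Until §4.5, all constants and parameters are independent of $W$.**

Put $U^*=(\rho_0,\rho_0u^*,\sigma_0)$ and $U_0=(\rho_0,m_0,\sigma_0)$. For a constant $L\ge1$ fixed in §4.2, a bar denotes $e^{L^2t^2\Delta}$. We write
$$
\bar U=(\bar\rho,\bar m,\bar\sigma)=e^{L^2t^2\Delta}U_0,\qquad\rho^\flat=e^{t^2\Delta}\rho_0 .
$$
The symbol $\partial$ denotes the space-time gradient, and $\psi_t=t^{-N}\psi(\cdot/t)$ for kernels $\psi$. With $\phi(y)=\exp(-\sqrt{1+|y|^2})$, define
$$
\Theta(t,x)=\int_{\mathbb R^N}\phi_t(y-x)\,|U^*(y)-\overline{U^*}(t,x)|\,dy,\qquad \omega_W(t)=\sum_{j=1}^4t^j\|\partial^j\overline W(t)\|_\infty .
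$$
The function $\Theta$ is bounded. It tends to zero nontangentially at every Lebesgue point of $U^*$.

### 4.1. Extra pressure where the data oscillate

For each $n$ there is a radial probability density $\zeta^n\in C_c^\infty(B(0,L_n))$, for some $L_n$, with
$$
\sum_{j=1}^4\|t^j\partial^j\zeta_t^n\|_1\le2^{-n}.
$$
To see this, fix a radial mollifier $\zeta$ and a probability density $\theta\in C_c^\infty(1,2)$. Take $\zeta^n=\int\zeta_{e^{\ell a}}\theta(a)\,da$ with $\ell$ large. Each $t\partial_t$ gains a factor $1/\ell$ after integration by parts in $a$, and each $t\nabla$ gains $e^{-\ell}$. Let $K_n\ge1$ dominate the finitely many constants below that depend only on $\zeta^n$.

Choose $t_n\downarrow0$ so rapidly that $t_1\le1$, $\log(t_{n-1}/t_n)\ge2^n$, and
$$
\sup_{t\le t_n}\|\Theta(t)\|_1\le4^{-n},\qquad K_n|O_n|^{1/2}\le2^{-n}, \tag{4.1}
$$
where
$$
O_n=\bigcup\{B(x,L_nt):\ 0<t\le t_n,\ \Theta(t,x)>4^{-Nn}\}\subset\mathbb T .
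$$
This is possible: for fixed $n$, these sets decrease as $t_n\downarrow0$, and their intersection contains no Lebesgue point of $U^*$.

Take a partition of unity $(\chi_n)$ on $(0,t_2]$ in which only $\chi_{n-1}$ and $\chi_n$ are nonzero on $[t_{n+1},t_n]$. Make each transition with a fixed smooth monotone profile, rescaled in $\log t$. Then, for $1\le j\le4$,
$$
|t^j\chi_n^{(j)}|\le C2^{-n},\qquad\int t^{j-1}|\chi_n^{(j)}|\,dt\le C .
$$
For a constant $\Lambda$ fixed in §4.4, set
$$
\delta(t)=\sum_n2^{-n}\chi_n(t),\qquad\Pi=\Lambda\sum_n\chi_n(t)\,\zeta_t^n*1_{O_n},\qquad\omega_\Pi=\sum_{j=1}^4t^j|\partial^j\Pi| .
$$
The function $\delta$ is nondecreasing, tends to zero at $0$, and satisfies $\delta(t/2)\ge\delta(t)/4$.

Call $(t,x)$ *bad* if $\Theta(t,x)>(2\delta(t))^{2N}$, and *good* otherwise. The definition of $O_n$ gives
$$
0\le\Pi\le\Lambda,\qquad \Pi=\Lambda\ \text{ at bad points},\qquad|\{x:(t,x)\text{ is bad}\}|\le\delta(t). \tag{4.2}
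$$
Moreover,
$$
\|\Pi(t)\|_1+\|\omega_\Pi(t)\|_\infty\le C\Lambda\delta(t),\qquad\int_0^{t_2}\|\omega_\Pi\|_2^2\frac{dt}t\le C\Lambda^2\sum_n K_n^2|O_n|<\infty. \tag{4.3}
$$
For the last bound, use the estimates on $\chi_n$ when all derivatives fall on it. Otherwise use Plancherel's estimate
$$
\int_0^\infty\|\psi_t*f\|_2^2\frac{dt}t\le C_\psi\|f\|_2^2, \tag{4.4}
$$
which holds for Schwartz kernels $\psi$ of mean zero.

### 4.2. Density, momentum and stress

Set
$$
B=2L^2t\,\mathbb S\bar m,\qquad G=G_0(\bar U)+\Pi I,\qquad G_0(\bar U)=\frac{\bar m\otimes\bar m}{\bar\rho}+(\bar\sigma^\gamma-2\bar\rho)I,
$$
and define
$$
\begin{aligned}
\rho&=\rho^\flat-t\operatorname{div}\bar m+\tfrac{t^2}2\operatorname{div}\operatorname{div}G,\\
m&=-2t\nabla\rho^\flat+\partial_t(t\bar m)-\partial_t\big(\tfrac{t^2}2\operatorname{div}G\big),\\
M&=\partial_t(2t\rho^\flat)I-2B-t\partial_tB+\partial_t^2\big(\tfrac{t^2}2G\big).
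\end{aligned} \tag{4.5}
$$
Since $\partial_t\rho^\flat=2t\Delta\rho^\flat$ and $\partial_t\bar m=\operatorname{div}B$, these satisfy $\partial_t\rho+\operatorname{div}m=0$ and $\partial_tm+\operatorname{div}M=0$.

We have $t^j|\nabla^j\bar U|\le CL^{-j}$ with $C$ independent of $L$. Fix $L$ so large that, when $\Pi$ is omitted, $|\rho-\rho^\flat|\le\frac14\operatorname{ess\,inf}\rho_0$. Given $\Lambda$, work on $(0,T]$ with $T=t_{n_0}$ so small that $\omega_\Pi\le1$ and $\frac{t^2}2|\Delta\Pi|\le\frac14\operatorname{ess\,inf}\rho_0$. Then $\rho$ is bounded above and away from zero.

Put
$$
\omega=|\rho^\flat-\bar\rho|+\sum_{j=1}^4t^j|\partial^j(\bar U,\rho^\flat)|+\omega_\Pi .
$$
With constants independent of $\Lambda$, we have $\omega\le C$ and, by the chain rule,
$$
|\rho-\bar\rho|+|m-\bar m|+t|\nabla(\rho,m)|+t^2|\nabla^2\rho|+\Big|M-\frac{\bar m\otimes\bar m}{\bar\rho}-(\bar\sigma^\gamma+\Pi)I\Big|\le C\omega. \tag{4.6}
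$$
The terms of $\omega-\omega_\Pi$ are convolutions of $U_0$ with mean-zero kernels of Gaussian decay. Consequently,
$$
\omega\le C(\Theta+\omega_W+\omega_\Pi),\qquad\|\omega(t)\|_1\to0,\qquad\int_0^T\|\omega\|_2^2\frac{dt}t<\infty. \tag{4.7}
$$
In particular, $(\rho,m)\to(\rho_0,m_0)$ in $L^1$.

### 4.3. The phases

Let $u=m/\rho$ and $\nu=t\delta(t)$. We distribute the mass among the phases by solving
$$
\partial_t(\rho c)+\operatorname{div}(mc-\nu\rho\nabla c)=0. \tag{4.8}
$$

For $Z\in L^1(\mu)$, let $S_\tau Z$ solve (4.8) with value $Z(k_0)$ at time $\tau>0$. The operator $S_\tau$ is positive, $S_\tau1=1$, and $\int\rho S_\tau Z$ is conserved. For $Z\ge0$ this integral is comparable to $\langle Z\rangle$.

On each $[t',T]\times\mathbb T$, interior estimates and Harnack's inequality give, uniformly for $\tau<t'/2$,
$$
\|S_\tau Z\|_{C^l}\le C_{l,t'}\langle|Z|\rangle,\qquad S_\tau Z\ge C_{t'}^{-1}\langle Z\rangle\quad\text{if }Z\ge0 .
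$$
Since $L^1(\mu)$ is separable, a subsequence $\tau\to0$ yields a limit operator $S$ with the same bounds. By duality, $SZ=\langle Zc\rangle$ for a smooth $Y_+$-valued solution $c$ of (4.8) with $\langle c\rangle=1$.

For bounded $Z$ and smooth $\varphi(x)$,
$$
\frac d{dt}\int\rho\,S_\tau Z\,\varphi=\int S_\tau Z\,\big((m+\nu\nabla\rho)\cdot\nabla\varphi+\nu\rho\Delta\varphi\big). \tag{4.9}
$$
The right side is bounded uniformly in $t$ and $\tau$. Thus $\rho\langle Zc\rangle\rightharpoonup\rho_0Z(k_0)$ as $t\downarrow0$, and (4.9) also holds for $S$.

Define
$$
r=\rho c,\qquad b=u-\nu\nabla\log c,\qquad\kappa=\langle kc\rangle .
$$
Together with $M$, this is a flow. Its density and momentum are those of (4.5), and
$$
\sigma=\rho\kappa,\qquad\langle rb\otimes b\rangle=\rho u\otimes u+\rho\nu^2\langle\nabla c\otimes\nabla c/c\rangle. \tag{4.10}
$$

**Gradient estimates.** We use a maximum principle argument of Li–Yau type [18]. Equation (4.8) reads $\mathcal Lc=0$, where
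$$
\mathcal L=\partial_t+a\cdot\nabla-\nu\Delta,\qquad a=u-\nu\nabla\log\rho,\qquad|\nabla a|\le C/t .
$$
For $\mathcal I=\langle|\nabla c|^2/c\rangle$, direct differentiation gives
$$
\mathcal L\mathcal I\le-2\nu\langle c|\nabla^2\log c|^2\rangle+\frac Ct\mathcal I. \tag{4.11}
$$
Since $\langle c\rangle=1$, we have $\langle c\,\Delta\log c\rangle=-\mathcal I$. Hence $\langle c|\nabla^2\log c|^2\rangle\ge\mathcal I^2/N$.

On $t/2<t'\le t$, compare $\mathcal I$ with $C'/(\nu(t/2)(t'-t/2))$, which is a supersolution of the resulting inequality for large $C'$. This yields
$$
\mathcal I\le\frac C{\delta t^2},\qquad\nu^2\mathcal I\le C\delta,\qquad|\nabla\kappa|\le\frac C{t\sqrt\delta}. \tag{4.12}
$$
These constants are independent of $\Lambda$.

Integration by parts and Cauchy–Schwarz give $\int c|\nabla\log c|^4\le C\int c|\nabla^2\log c|^2$. Integrating (4.11) over $[t/2,t]\times\mathbb T$ and using (4.12), we obtain
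$$
\int_{t/2}^t\!\int\nu^4\langle c|\nabla\log c|^4\rangle\le C\delta(t)^2t .
$$
Summing over dyadic intervals proves
$$
\int_0^T\!\int\langle r|b|^3\rangle<\infty. \tag{4.13}
$$

**Localization of the entropy.** Fix $(t,x)$ and let $\kappa^\circ=\bar\sigma(t,x)/\bar\rho(t,x)$. Use (4.9) on $(0,t)$ with $Z(k)=|k-\kappa^\circ|$ and with $\varphi$ the periodization of $\phi_t(\cdot-x)$. Its right side is at most $Ct^{-1}\int\rho\,SZ\,\varphi$. Since $\rho_0|k_0-\kappa^\circ|=|\sigma_0-\kappa^\circ\rho_0|$, Gronwall's lemma gives
$$
\int\phi_t(y-x)\,\big\langle|k-\kappa^\circ|\,c(t,y)\big\rangle\,dy\le C\Theta(t,x). \tag{4.14}
$$
Average over $B(x,\delta^{3/2}t)$ and use (4.12). This gives $|\kappa(t,x)-\kappa^\circ|\le C\delta+C\delta^{-3N/2}\Theta$. Since $2N-3N/2\ge1$,
$$
|\kappa-\bar\sigma/\bar\rho|\le C\delta\quad\text{at good points}. \tag{4.15}
$$

The variance $\langle k^2c\rangle-\kappa^2$ is at most $C\langle|k-\kappa^\circ|c\rangle$. Integrating (4.14) in $x$ therefore bounds its spatial integral by $C\|\Theta(t)\|_1$. The function $\kappa$ solves (4.8), and $\int\rho\langle k^2c\rangle$ is conserved and dominates $\int\rho\kappa^2$. So the energy identity for $\kappa$ gives
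$$
2\int_0^t\nu\int\rho|\nabla\kappa|^2\le\int\rho\big(\langle k^2c\rangle-\kappa^2\big)(t)\le C\|\Theta(t)\|_1 .
$$
On $[t_{n+1},t_n]$ we have $\nu\ge2^{-n}t$. By (4.1), $\int_{t_{n+1}}^{t_n}t\|\nabla\kappa\|_2^2\,dt\le C2^{-n}$. Together with (4.6) and (4.7), this gives
$$
\int_0^Tt\big(\|\nabla\kappa\|_2^2+\|\nabla\sigma\|_2^2\big)dt<\infty. \tag{4.16}
$$

### 4.4. The cost

By (4.6), (4.10) and (4.12), $|R-\Pi I|\le C_0$ with $C_0$ independent of $\Lambda$. **Fix $\Lambda=C_0$.** Then $R\ge0$ at bad points.

Let $e(U)=|m|^2/(2\rho)+c_v\sigma^\gamma$. At good points, (4.6), (4.7), (4.12) and (4.15) give
$$
|\sigma-\bar\sigma|+|R-\Pi I|+|E-e(\bar U)-\tfrac N2\Pi|\le C(\delta+\omega_W).
$$
Using (4.2) and (4.3), we conclude that
$$
R\ge-C(\delta+\omega_W)I\ \text{ everywhere},\qquad\|\sigma-\bar\sigma\|_1+\|E-e(\bar U)\|_1\le C(\delta+\omega_W). \tag{4.17}
$$

Let $\mathsf g_t$ be the kernel of $e^{L^2t^2\Delta}$. Apply Jensen's inequality to $\sigma_0^\gamma$ and complete the square in the kinetic energy. This gives
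$$
\mathcal E-\int e(\bar U)\ge\iint\mathsf g_t(x-y)\frac{|m_0(y)-\rho_0(y)\bar m(x)/\bar\rho(x)|^2}{2\rho_0(y)}\,dy\,dx .
$$
The vector in the numerator equals $W(y)-\overline W(x)+O(|U^*(y)-\overline{U^*}(x)|)$. So the right side is at least $c_1(\|W\|_2^2-\|\overline W\|_2^2)-C\|\Theta\|_1$, with $c_1>0$. By (4.1) and (4.17),
$$
\mathcal C(t)\le\mathcal E-c_1\big(\|W\|_2^2-\|\overline W(t)\|_2^2\big)+C\big(\delta(t)+\omega_W(t)\big). \tag{4.18}
$$

### 4.5. The perturbation

We need a function with much energy below each small scale, but very little at any single scale. Classical complex Riesz products provide one.

Put $J_n=16^n$. Choose positive integers $\lambda_n$ with $\lambda_n\ge8^n4^{J_{n-1}}\lambda_{n-1}$, $1/\lambda_n\le T$ and $\delta(1/\lambda_n)\le8^{-n}$. Define
$$
w_n(x_1)=\operatorname{Im}\prod_{j=1}^{J_n}\big(1+i4^{-n}\sin(2\pi\lambda_n4^jx_1)\big),\qquad w=\sum_{n\ge1}2^{-n-1}w_n .
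$$
Every partial product has modulus at most $\sqrt e$. Hence $w$ is continuous and odd, with $|w|\le1$.

The $j$-th increment of the product has size at most $C4^{-n}$. Its frequencies have modulus between $\frac23\lambda_n4^j$ and $\frac43\lambda_n4^j$, so different $w_n$ have disjoint spectra. Expansions in base $4$ with digits $0,\pm1$ are unique. Therefore the coefficient of $\sin(2\pi\lambda_n4^jx_1)$ in $w_n$ is $4^{-n}$, and $\|w_n\|_2^2\ge\frac12$.

Take $W=\varepsilon we_1$ and $1/\lambda_{n+1}\le t\le1/\lambda_n$. By Plancherel, the block $w_{n+1}$ alone gives
$$
\|W\|_2^2-\|\overline W(t)\|_2^2\ge c_2\varepsilon^24^{-n}.
$$
Bernstein's inequalities, applied to each increment, give
$$
\omega_W(t)\le C\sum_l8^{-l}\sum_{j=1}^{J_l}\min\{\lambda_l4^jt,\ (\lambda_l4^jt)^{-1}\}\le C8^{-n}.
$$
Here the inner sum is bounded for $l\ge n$. For $l<n$ it is at most $C4^{J_{n-1}}\lambda_{n-1}/\lambda_n\le C8^{-n}$.

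Thus (4.18) becomes
$$
\mathcal C(t)\le\mathcal E-c_1c_2\varepsilon^24^{-n}+C8^{-n},
$$
which is less than $\mathcal E$ for large $n$. Decreasing $T$ proves assertion 2. Since $\omega_W\to0$, (4.17) completes the proof of assertion 1.

### 4.6. Integrability of the energy flux

By (4.13), it remains to show that $\|\partial_tM\|_*$ (taken entrywise) and $\|\partial_tp\|_*$ are integrable on $(0,T)$. We use
$$
\|f\|_*\le C\|f\|_1,\qquad\|\operatorname{div}X\|_*\le\|X\|_2,\qquad\|f\operatorname{div}X\|_*\le C\|f\|_{H^{1/2}}\|X\|_{H^{1/2}}. \tag{4.19}
$$
The middle estimate is Plancherel. The other two follow by duality: the functions $\Delta^{-1}\operatorname{div}g$ with $\|g\|_\infty\le1$ are bounded in $C^{3/4}$, and hence are bounded multipliers on $H^{1/2}$.

**The stress.** The terms of $M$ in (4.5) that do not contain $G$ have the form $\psi_t*U_0$, with $\psi$ Schwartz. Since
$$
\partial_t\psi_t=-\operatorname{div}\big[(y\psi)_t\big], \tag{4.20}
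$$
their time derivatives are divergences of bounded fields.

The remaining terms of $\partial_tM$ are multiples of $t^{j-1}\partial_t^jG$, for $j=1,2,3$. The heat equation gives $t^{j-1}\partial_t^j\bar U=\operatorname{div}X_j$ with $|X_j|\le C\omega$. Hence
$$
t^{j-1}\partial_t^jG_0(\bar U)=\operatorname{div}\big(G_0'(\bar U)X_j\big)+O(\omega^2/t),
$$
which is integrable in $\|\cdot\|_*$ by (4.7).

In $t^{j-1}\partial_t^j\Pi$, the terms in which all derivatives fall on $\chi_n$ contribute at most $C\sum|O_n|$. The other terms are divergences by (4.20), and contribute at most $C\sum K_n|O_n|^{1/2}$. Both sums are finite.

**The pressure.** Let $X=\nu\rho\nabla\kappa$, which is bounded by (4.12). Then $\partial_t\sigma+\operatorname{div}(\sigma u-X)=0$, and so
$$
\partial_tp=\operatorname{div}(\gamma\sigma^{\gamma-1}X-pu)-X\cdot\nabla(\gamma\sigma^{\gamma-1})-(\gamma-1)p\operatorname{div}u .
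$$
The first two terms are handled by (4.19) and (4.16). For the third, it suffices to prove $u,\sigma\in L^2(0,T;H^{1/2})$, because $p$ is a Lipschitz function of $\sigma$.

By Plancherel, $\bar U\in L^2H^{1/2}$. By (4.6) and interpolation,
$$
\|(\rho-\bar\rho,m-\bar m)\|_{\dot H^{1/2}}^2\le C\|\omega\|_2^2/t .
$$
Hence $u=m/\rho\in L^2H^{1/2}$.

For $\sigma$, put $A_\tau=\int_\tau^T\|\sigma\|_{\dot H^{1/2}}^2dt$, which is finite for $\tau>0$. Fix a small $\alpha\in(0,1)$. The frequencies $|\xi|\ge\alpha/t$ contribute at most $\alpha^{-1}\int_0^T t\|\nabla\sigma\|_2^2\,dt$ to $A_\tau$.

For the other frequencies, set $J=\sigma u-X$ and $T_\xi=\min(T,\alpha/|\xi|)$. When $T_\xi>\tau$, the equation for $\sigma$ and Cauchy–Schwarz give
$$
\int_\tau^{T_\xi}|\xi||\hat\sigma(t,\xi)|^2dt\le2\alpha|\hat\sigma(\tau,\xi)|^2+2\alpha^2\int_\tau^{T_\xi}|\xi||\hat J(t,\xi)|^2dt .
$$
Sum over $\xi$. The contribution of $X$ is at most $C\int_0^T t^{-1}\|X\|_2^2\,dt$, which is finite by (4.16). Since $\sigma$ and $u$ are bounded,
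$$\|\sigma u\|_{\dot H^{1/2}}\le C\big(\|\sigma\|_{\dot H^{1/2}}+\|u\|_{\dot H^{1/2}}\big).$$
We obtain $A_\tau\le C_\alpha+C\alpha^2A_\tau$, uniformly in $\tau$. Choosing $\alpha$ small and letting $\tau\downarrow0$ finishes the proof of Proposition 6. ∎

## 5. Proofs of the theorems

### Gluing

Suppose that the pairs (2.1) satisfy the conservation laws weakly on $(0,\infty)\times\Omega$, with the boundary conditions and with some initial values. Assume also:

* The mixture and $F$ are continuous, with $R>0$, on $D=J\times\Omega'$. Here $J$ is $(0,\infty)$ minus a finite set, and $\Omega'\subset\mathbb R^N$ is bounded, open and of full measure in $\Omega$. For the torus we take $\Omega'=(0,1)^N$.
* The functions $\rho^{\pm1}$ and $R$ are bounded, and $\langle r|b|^3\rangle+|F|$ is integrable over bounded time intervals.

Decompose $D$ into Whitney cubes, each of diameter at most its distance to $\partial D$. On each cube choose either of the two fillings from Proposition 4.

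By (2.3), $\tilde u\in L^3$ on bounded time intervals, and the sum of the divergence-free differences converges there in $L^1$. Thus every choice of fillings satisfies (1.1)–(1.2), with the same boundary conditions and initial values as (2.1). Its density and temperature are bounded above and away from zero. We record three further facts.

**(G1) Branching.** Every time slab contains whole Whitney cubes, since the cubes are small near $\partial\Omega'$. Given $\tau\ge0$, choose distinct cubes $Q_i\subset\{\tau<t<\tau+1/i\}$. Take infinitely many disjoint infinite sets of indices. For each set, switch the fillings of a fixed reference choice on the corresponding cubes. The resulting states agree before $\tau$, and any two differ on every interval $(\tau,\tau')$.

**(G2) Shifting time.** Suppose the states are bounded, and let $\tau>0$ be an $L^1(\Omega)$-valued Lebesgue time of the reference state. Test the equations with time cutoffs that rise on $(\tau-h,\tau)$, and let $h\to0$. All the states in (G1) are then solutions on $(\tau,\infty)$, with the reference state at time $\tau$ as datum. That datum is therefore wild.

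**(G3) Initial limit.** For bounded $u'(x)$ and $k'(x)$, let
$$
\mathcal J(t)=\int\tilde\rho\big(|\tilde u-u'|^2+|\tilde k-k'|^2\big)dx .
$$
The integrand is $2\tilde E-2c_vp$ plus a linear combination, with bounded coefficients, of $\tilde\rho\tilde u$, $\tilde\rho$, $\tilde\rho\tilde k$ and $\tilde\rho\tilde k^2$. The total energy is constant, and these last four densities converge weakly in $L^2$ to their initial values. So if $p(t)$ converges in $L^1$, the essential limit of $\mathcal J$ at $0$ is computed from the initial values of the mixture.

### The cube

Extend data from $(0,\frac12)^N$ to $\mathbb T$ by the reflections $x_i\mapsto-x_i$. Scalars are even, and only the $i$-th component of a vector changes sign.

The constructions of Sections 3 and 4 preserve this symmetry. Indeed, the kernels and the sets $O_n$ are symmetric, $w$ is odd, and $g$ in Section 3 can be chosen symmetric. The evolution problems solved there have unique solutions.

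On the faces $x_i\in\{0,\frac12\}$ we then have $b_i=0$ and $M_{ij}=0$ for $j\ne i$. The fluxes used below also satisfy $F_i=0$ there. These are the required boundary conditions. It therefore suffices to construct the flows on $\mathbb T$ and to glue inside $\Omega$.

### Proof of Theorem 1

Take the flow of Proposition 6 and extend it by Proposition 5. Add $\frac2N(\mathcal E-\int E)I$ to $M$. This term is continuous in time and tends to zero as $t\downarrow0$. Afterwards,
$$
\int E\,dx=\mathcal E,\qquad R\ge\tfrac2N(\mathcal E-\mathcal C(t))I>0. \tag{5.1}
$$
Set $F=-\nabla\Delta^{-1}\partial_tE$. Then $\partial_tE+\operatorname{div}F=0$, and $F$ is integrable near $t=0$ by Proposition 6.

The gluing hypotheses hold, and the initial values are exactly those of the datum in Theorem 1. By (G1) with $\tau=0$, that datum is wild.

On $[\tau/2,\infty)$, the quantities $\|b\|_Y$, $R$, $R^{-1}$ and $F$ are bounded. A Whitney cube that meets $\{t\ge\tau\}$ lies in $\{t\ge\tau/2\}$. So (2.2) bounds the solutions on $(\tau,\infty)$.

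Finally, (G3) with $(u',k')=(m_0/\rho_0,k_0)$ gives $\mathcal J\to0$. Together with $\sigma(t)\to\sigma_0$, this proves strong attainment of the datum. ∎

### Proof of Theorem 2

It suffices to approximate a smooth datum $(\rho^*,\vartheta^*,u^*)$ on $\mathbb T$, symmetric in the case of the cube. Let $k^*$ be its entropy variable. Let $(\rho,p,u)$ be its classical solution on $[0,T]$, with energy density $E^{\rm cl}$.

Let $\mu$ be Lebesgue measure on an interval $\mathcal K$ whose interior contains the range of $k^*$. For small $\epsilon>0$, choose a smooth $c_0:\mathbb T\to Y_+$, depending on $x$ only through $k^*(x)$, with
$$
\langle c_0\rangle=1,\qquad\langle kc_0\rangle=k^*,\qquad\langle(k-k^*)^2c_0\rangle\le\epsilon .
$$
A suitably centred narrow bump plus a small constant has these properties. If the entropy is constant, take instead $\mathcal K=\{k^*\}$, $\mu=\delta_{k^*}$ and $c_0=1$.

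Solve $\partial_tr+\operatorname{div}(ru)=0$ with $r(0)=\rho^*c_0$, and put
$$
b=u,\qquad R=\epsilon I,\qquad F=(E^{\rm cl}+p)u .
$$
This is a flow with cost $\int E^{\rm cl}<\mathcal E:=\int E^{\rm cl}+N\epsilon/2$, and it satisfies $\partial_tE+\operatorname{div}F=0$. Extend it by Proposition 5. For $t>T$, normalize as in (5.1) and take $F=-\nabla\Delta^{-1}\partial_tE$. Gluing gives globally bounded states.

On $(0,T)$ we have $\Gamma=-(1+\frac N2)\epsilon u$. Hence (2.2) bounds $\tilde u$ there independently of $\epsilon$. By (G3) with $(u',k')=(u^*,k^*)$,
$$
\operatorname*{ess\,lim}_{t\downarrow0}\mathcal J(t)\le(N+1)\epsilon .
$$
Choose a sufficiently small Lebesgue time $\tau$. The state at time $\tau$ is within $C\sqrt\epsilon$ of the smooth datum in $L^2$, and it is bounded independently of $\epsilon$. It therefore converges to that datum in every $L^q$, $q<\infty$, as $\epsilon\to0$. By (G2) it is wild. ∎

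### Proof of Theorem 3

Let $\Omega'$ be the given open set and $\Lambda=1+\operatorname{ess\,sup}p_0$. On each Whitney cube of $(0,\infty)\times\Omega'$, the function $k_0$ is constant. There we take
$$
\mathcal K=\{k_0\},\qquad\mu=\delta_{k_0},\qquad r=\rho_0,\qquad b=0,\qquad M=\Lambda I,\qquad F=0 .
$$
The resulting pairs (2.1) are stationary. They satisfy the conservation laws and the boundary conditions on $\Omega$. Also $R=(\Lambda-p_0)I\ge I$ and $\Gamma=0$. Gluing gives bounded states with $\tilde\rho=\rho_0$ and $\tilde\vartheta=\vartheta_0$ at all times, and (G2) provides $u_0$. ∎
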